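\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{nummer}{ }
\newtheorem{thm}[nummer]{\sc Theorem}
\newtheorem{prp}[nummer]{\sc Proposition}
\newtheorem{lem}[nummer]{\sc Lemma}
\newtheorem{cor}[nummer]{\sc Corollary}
\newtheorem{conc}{\sc Consistency Result}

\newcommand{\THM}{{\sc Theorem}}
\newcommand{\LEM}{{\sc Lemma}}
\newcommand{\PRP}{{\sc Proposition}}
\renewcommand{\qedsymbol}{$\dashv$}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\subs}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\seq}{\operatorname{seq}}
\newcommand{\iseq}{\operatorname{seq}^{\text{\rm\tiny 1-1}}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sym}{\operatorname{sym}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\oU}{\mathsf{U}}
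\newcommand{\oQ}{\mathsf{Q}}
\newcommand{\oF}{\mathsf{F}}
\newcommand{\oI}{\mathsf{I}}
\newcommand{\oS}{\mathsf{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
{\Large\sc Four Cardinals and Their\\[.5ex]
Thirty-Five Configurations in\/ {\sf ZF}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
Given an infinite set of cardinality $\fm$, let $[\fm]^2$, $\fm^2$,
$\fin(\fm)$, and $\iseq(\fm)$ be the cardinalities of its sets of unordered
pairs, ordered pairs, finite subsets, and finite injective sequences.
If equalities and incomparabilities are allowed, the trivial inequalities
leave $49$ ways in which these four cardinals might be ordered. We show that
exactly $35$ of them are consistent with $\ZF$. The other $14$ are excluded by
a single rule: each of the relations $\fm^2\le[\fm]^2$, $\fm^2=\iseq(\fm)$,
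and $\fm^2=\fin(\fm)$ implies $\iseq(\fm)\le\fin(\fm)$. The same list is
obtained for sequences with repetitions, and if $\fm$ is added as a fifth
cardinal, then there are exactly $39$ consistent configurations.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: cardinal arithmetic without choice,
permutation models, set stabilisers}
\end{quote}

\section{Introduction}

With a set $A$ we associate the six sets
$$\begin{array}{lll}
\oM(A):=A, & \oU(A):=[A]^2, & \oQ(A):=A\times A,\\[.5ex]
\oF(A):=\fin(A), & \oI(A):=\iseq(A), & \oS(A):=\seq(A).
\end{array}$$
Here $[A]^2$ and $\fin(A)$ consist of the $2$-element subsets and the finite
subsets of $A$, while $\seq(A)$ consists of the finite sequences in $A$ and
$\iseq(A)$ of the injective ones. For $\fm=|A|$, the corresponding
cardinalities are written $\fm$, $[\fm]^2$, $\fm^2$, $\fin(\fm)$,
$\iseq(\fm)$, and $\seq(\fm)$. Cardinalities are compared by injections.
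For infinite $\fm$, easy codings give
$$\fm\le[\fm]^2\le\fin(\fm)\qquad\text{and}\qquad
\fm\le\fm^2\le\iseq(\fm)\le\seq(\fm).$$

The Axiom of Choice makes all these cardinals equal. In its absence, the two
chains can be placed against each other in unexpected ways. Halbeisen and
Shelah~\cite{HS94} proved the consistency of $\seq(\fm)<\fin(\fm)$, and
Halbeisen~\cite{weird} that of $\seq(\fm)<[\fm]^2$. For a related list of
cardinals, the possible relations between two cardinals at a time were
determined in~\cite{HS01}. The closest predecessor of the present paper
is~\cite{four}, where Halbeisen, Plati, Schumacher, and Shelah compare
$[\fm]^2$, $\fm^2$, $\fin(\fm)$, and $\iseq(\fm)$ simultaneously, assuming
that any two of them are comparable and different. They show that five of the
six resulting orderings are consistent, and they leave open their
Diagram~{\bfseries\sffamily C}, which is
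$$\fm^2<[\fm]^2<\fin(\fm)<\iseq(\fm).$$

We drop both assumptions and ask for the complete list of configurations.
By a \emph{diagram\/} we mean a reflexive and transitive relation $\le$ on the
symbols $\oU,\oQ,\oF,\oI$ such that $\oU\le\oF$ and $\oQ\le\oI$. In a diagram,
$\Phi=\Psi$ stands for $\Phi\le\Psi\le\Phi$, and $\Phi<\Psi$ stands for
$\Phi\le\Psi\nleq\Phi$. The diagram of an infinite set $A$ is given by
$\Phi\le\Psi\iff|\Phi(A)|\le|\Psi(A)|$. A diagram is \emph{consistent\/} if
it is consistent with $\ZF$ that it is the diagram of an infinite set (we
assume throughout that $\ZF$ is consistent).

\begin{thm}\label{thm:main}
A diagram is consistent if and only if it obeys the rule
\begin{equation}
\text{if\/ $\oQ\le\oU$ or\/ $\oQ=\oI$ or\/ $\oQ=\oF$, then\/ $\oI\le\oF$.}
\tag{$*$}
\end{equation}
Thus, exactly\/ $35$ of the\/ $49$ diagrams are consistent. The same is true
if\/ $\iseq$ is replaced by\/ $\seq$.
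\end{thm}

The diagrams which obey $(*)$ fall into three kinds:
\begin{itemize}
\item \emph{first kind\/}: $\oI\le\oF$;
\item \emph{second kind\/}: $\oQ\nleq\oF$ and $\oI\nleq\oQ$;
\item \emph{third kind\/}: $\oQ<\oF$, $\oI\nleq\oF$, and $\oQ\nleq\oU$.
\end{itemize}
Listing the possible relations between the chains $\oU\le\oF$ and
$\oQ\le\oI$ gives the following numbers.
$$\begin{array}{c|ccc|c|c}
 &\text{first}&\text{second}&\text{third}&\text{violating }(*)&\text{all}\\
\hline
\oU<\oF,\ \oQ<\oI & 12&6&5&6&29\\
\oU=\oF,\ \oQ<\oI & 2&3&0&3&8\\
\oU<\oF,\ \oQ=\oI & 5&0&0&3&8\\
\oU=\oF,\ \oQ=\oI & 2&0&0&2&4\\
\hline
\text{total} & 21&9&5&14&49
\end{array}$$
The five orderings obtained in~\cite{four} are among the $35$ consistent
diagrams, and so are, for example, $\oU<\oQ=\oF=\oI$ and $\oQ<\oU=\oF=\oI$.
Among the $14$ inconsistent ones are $\oU<\oF=\oQ<\oI$, $\oU<\oF<\oQ=\oI$,
and Diagram~{\bfseries\sffamily C}.

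In Section~\ref{sec:models} we construct models for the $35$ diagrams. Thirty
of them come from one transfer theorem, applied to a few small group actions.
In Section~\ref{sec:ZF} we prove $(*)$ in $\ZF$, and we determine the possible
positions of $\fm$ itself.

\section{Permutation Models}\label{sec:models}

If a group $G$ acts on a set $A$, then $\Fix_G(E)$ is the pointwise stabiliser
of $E\subs A$, and $\Sym_G(x)$ is the stabiliser of an object $x$ built
from~$A$. Regard $A$ as a set of atoms. A finite set $E$ is a \emph{support\/}
of $x$ if $\Fix_G(E)\le\Sym_G(x)$, and the \emph{permutation model\/} given by
$A$ and $G$ consists of the objects which hereditarily have a support.
By the {\sc Jech-Sochor Embedding Theorem} \cite[Thm.\,6.1]{Jech}, any fixed
iterated power set of $A$ in this model is $\in$-isomorphic to the
corresponding iterated power set of some set in a model of $\ZF$. Hence the
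diagram of $A$ in a permutation model is consistent. We carry out the
constructions under the Axiom of Choice and the Continuum Hypothesis, which is
harmless for consistency results.

\subsection{Models Obtained from Group Actions}

Let $\Phi$ and $\Psi$ range over the six operations $\oM,\oU,\oQ,\oF,\oI,\oS$.
A \emph{test action\/} is an action of a group $\Gamma$ on a countable set $X$
with infinitely many fixed points. Let $\rho(X)$ be the set of pairs
$(\Phi,\Psi)$ for which there is a $\Gamma$-equivariant injection
$\Phi(X)\to\Psi(X)$.

The atoms in the next proof form a homogeneous universal structure in the
sense of J\'onsson~\cite{Jonsson}. The idea of using such a structure with
built-in injections, and the notion of submodel, are taken
from~\cite[Sec.\,2.1]{four}. What we add is that all non-existence proofs
reduce to computations in test actions.

\begin{thm}\label{thm:transfer}
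Let\/ $\rho$ be the intersection of the relations\/ $\rho(X)$ for a non-empty
finite family of test actions\/ $X$. There is a permutation model, with set of
atoms\/ $A$, in which\/ $|\Phi(A)|\le|\Psi(A)|$ holds exactly for\/
$(\Phi,\Psi)\in\rho$.
\end{thm}

\begin{proof}
A \emph{structure\/} is an infinite set $N$ together with an injection
$f_p\colon\Phi(N)\to\Psi(N)$ for each $p=(\Phi,\Psi)\in\rho$. We write
$N\preceq N'$ if $N\subs N'$, the injections of $N'$ extend those of $N$, and
each $f_p$ maps $\Phi(N')\setminus\Phi(N)$ into $\Psi(N')\setminus\Psi(N)$.
By closing under images and preimages, we see that each countable subset of a
structure $N'$ lies in a countable $N\preceq N'$.

Countable structures can be amalgamated. Suppose that $N\preceq N_1,N_2$ and
$N_1\cap N_2=N$. The union of the two versions of $f_p$ is an injection, by
the definition of $\preceq$. Let $N_3:=N_1\cup N_2\cup D$, where $D$ is a new
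countably infinite set, and send the remaining elements of $\Phi(N_3)$
injectively into $\Psi(D)\setminus\Psi(\emptyset)$. Then $N_1,N_2\preceq N_3$.

Now build a continuous $\preceq$-chain $\la A_\alpha:\alpha<\omega_1\ra$ of
countable structures. For each $\alpha$ there are at most
$2^{\aleph_0}=\aleph_1$ pairs $(N,N')$ with $N\preceq A_\alpha$,
$N\preceq N'$, and $N'$ countable, up to isomorphism over $N$. We treat each
such pair at cofinally many stages $\beta$, by letting $A_{\beta+1}$ be an
amalgam of $A_\beta$ and a copy of $N'$ over $N$. The union $A$ of the chain
has the following properties.
\begin{itemize}
\item[(a)] If $N\preceq A$, $N\preceq N'$, $D\subs A$, and $N'$ and $D$ are
countable, then $N'$ is isomorphic over $N$ to some $N''\preceq A$ with
$N''\cap D\subs N$.
\item[(b)] Each isomorphism between countable $N_1,N_2\preceq A$ extends to an
automorphism of $A$.
\item[(c)] If $N\preceq A$ is countable and $y\in\Psi(A)\setminus\Psi(N)$, then
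some automorphism of $A$ fixes $N$ pointwise and moves $y$.
\end{itemize}
Property (a) holds by construction. It allows us to extend an isomorphism as
in~(b) so that its domain or range contains a given point, and so (b) follows
by going back and forth $\omega_1$ times. For (c), take a countable
$N'\preceq A$ with $N\subs N'$ and $y\in\Psi(N')$, apply (a) with $D=N'$, and
then apply~(b).

Consider the permutation model given by $A$ and its automorphism group. It
contains each $f_p$. Conversely, suppose that it contains an injection
$h\colon\Phi_0(A)\to\Psi_0(A)$, and let $X$ be one of the given test actions,
with group $\Gamma$. We have to show that $(\Phi_0,\Psi_0)\in\rho(X)$.

Choose a countable $N\preceq A$ which contains a support of $h$. Let $\Gamma$
act on $N':=N\sqcup X$, trivially on $N$. Since the set $X^\Gamma$ of fixed
points is infinite, $N'$ and $X$ are isomorphic $\Gamma$-sets. So for
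$p=(\Phi,\Psi)\in\rho$ there is an equivariant injection
$\Phi(N')\to\Psi(N')$. It sends non-fixed elements to non-fixed elements, and
we keep it on these. On $\Phi(N)$ we replace it by the given $f_p$, and the
other fixed elements we send injectively into
$\Psi(X^\Gamma)\setminus\Psi(\emptyset)$. This makes $N'$ a structure with
$N\preceq N'$ on which $\Gamma$ acts by automorphisms.

By (a) we may assume that $N'\preceq A$. By (c), $h$ maps $\Phi_0(N')$ into
$\Psi_0(N')$. By~(b), each element of $\Gamma$ acts on $N'$ like an
automorphism of $A$, and this automorphism fixes a support of $h$. Hence the
restriction of $h$ to $\Phi_0(N')$ is $\Gamma$-equivariant.
\end{proof}

\subsection{Models for the Diagrams of the First and Second Kind}

The \emph{type\/} of an orbit is the conjugacy class of its point stabilisers.
One countable $\Gamma$-set injects equivariantly into another if and only if
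the second has at least as many orbits of each type as the first. For a test
action $X$, each type which occurs in $\oF(X)$, $\oI(X)$, or $\oS(X)$ occurs
there infinitely often, because fixed points can be adjoined. In particular,
$\oI=\oS$ holds in $\rho(X)$.

\begin{prp}\label{prp:tests}
There are test actions\/ $X_0,\ldots,X_6$ with the following relations:
$$\begin{array}{ll@{\qquad}ll}
X_0:&\oM<\oU=\oQ=\oF=\oI & X_4:&\oM=\oQ=\oI<\oU=\oF\\
X_1:&\oU<\oQ=\oF=\oI & X_5:&\oM=\oU=\oQ=\oI<\oF\\
X_2:&\oQ<\oU=\oF=\oI & X_6:&\oU=\oF<\oQ<\oI\\
X_3:&\oU=\oQ<\oF=\oI
\end{array}$$
\end{prp}

\begin{proof}
We obtain $X_0$, $X_1$, and $X_6$ by adding $\aleph_0$ fixed points to the
following actions.

For $X_0$, let $\ZZ_2$ interchange two points. There is one free orbit in
$X_0$, and there are infinitely many in each of $\oU(X_0)$, $\oQ(X_0)$,
$\oF(X_0)$, $\oI(X_0)$.

For $X_1$, let the maps $x\mapsto\pm x+b$ with $b\in\QQ$ act on $\QQ$. All
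reflections are conjugate, so the only types which occur are the whole group,
the group generated by a reflection, and the trivial group. The first two
occur infinitely often in each of the four sets. The trivial type does not
occur in $\oU(X_1)$. It occurs infinitely often in the other three, as is shown
by the pairs $\la 0,b\ra$ with $b>0$ and by the set $\{0,1,3\}$.

For $X_6$, let the symmetric group $S_3$ act on three points. Again, the whole
group and the subgroups of order $2$ occur infinitely often in each of the four
sets, and all other orbits are free. There is no free orbit in $\oF(X_6)$,
exactly one in $\oQ(X_6)$, and there are infinitely many in $\oI(X_6)$.

For the other actions, let $\Gamma$ be a finite abelian group, let $\cT$ be a
set of subgroups with $\Gamma\in\cT$, and let $X$ consist of $\aleph_0$ copies
of $\Gamma/K$ for each $K\in\cT$. Now each type which occurs in some $\Phi(X)$
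occurs there infinitely often. The types in $\oQ(X)$ are the groups $K\cap K'$
with $K,K'\in\cT$. The types in $\oU(X)$ are these together with the subgroups
which contain some $K\in\cT$ with index~$2$. The types in $\oI(X)$ are all
intersections of members of $\cT$. These occur also in $\oF(X)$, and if $\cT$
contains the trivial group $0$, then all subgroups occur in $\oF(X)$. We get
the following sets of types.
{\small
$$\begin{array}{c|c|c|c|c|c|c}
 &\Gamma&\cT&\oU&\oQ&\oF&\oI\\
\hline
X_2&\ZZ_2^4&0\text{ or index}\le2&\text{all}&\text{order}\ne2
 &\text{all}&\text{all}\\
X_3&\ZZ_2^3&\text{index}\le2&\text{index}\le4&\text{index}\le4
 &\text{all}&\text{all}\\
X_4&\ZZ_4&0,\Gamma&\text{all}&0,\Gamma&\text{all}&0,\Gamma\\
X_5&\ZZ_9&0,\Gamma&0,\Gamma&0,\Gamma&\text{all}&0,\Gamma
\end{array}$$}%
The required relations can be read off from this table.
\end{proof}

\begin{prp}\label{prp:meet}
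Each diagram of the first or second kind is the intersection of some of the
diagrams given by\/ $X_0,\ldots,X_6$.
\end{prp}

\begin{proof}
For $L\subs\{\oU,\oQ,\oF,\oI\}$, let $D_L$ be the relation in which
$\Phi\le\Psi$ holds unless $\Psi\in L$ and $\Phi\notin L$. A diagram $D$ is the
intersection of the relations $D_L$, where $L$ ranges over the non-empty sets
which are downward closed in $D$. The candidates for $L$ are
$$\{\oU,\oQ,\oF,\oI\},\quad\{\oU\},\quad\{\oQ\},\quad\{\oU,\oQ\},\quad
\{\oQ,\oI\},\quad\{\oU,\oQ,\oI\},$$
for which $D_L$ is given by $X_0,\ldots,X_5$ respectively, and the two sets
$\{\oU,\oF\}$ and $\{\oU,\oF,\oQ\}$. If $D$ is of the first kind, neither of
the last two sets is downward closed. If $D$ is of the second kind, both are,
and $D_{\{\oU,\oF\}}\cap D_{\{\oU,\oF,\oQ\}}$ is given by $X_6$.
\end{proof}

Since $X_0$ can always be included in the family, {\THM}~\ref{thm:transfer}
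yields

\begin{conc}\label{con:one}
Each diagram of the first or second kind is consistent. It can be realised
with\/ $\iseq(\fm)=\seq(\fm)$ and with\/ $\fm$ strictly below the four
cardinals.
\end{conc}

\subsection{Models for the Diagrams of the Third Kind}

A diagram of the third kind is determined by which of the relations
$\oU\le\oQ$, $\oF\le\oI$, and $\oU\le\oI$ it contains. Each of the first two
implies the last one, so there are five cases. We realise them in variants of
the Ordered Mostowski Model.

Let a finite abelian group $\Gamma$ act on a non-empty finite set $Y$. The set
of atoms is $A:=\QQ\times Y$, and the sets $\{q\}\times Y$ are called
\emph{blocks}. The group $G$ consists of the maps
$\la q,y\ra\mapsto\la\pi q,\gamma_qy\ra$, where $\pi$ is an increasing
permutation of $\QQ$ and $\gamma_q\in\Gamma$ for each $q$.

\begin{lem}\label{lem:third}
In the permutation model given by\/ $A$ and\/ $G$, the diagram of\/ $A$ is of
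the third kind, and\/ $|A|$ is strictly below the four cardinals.
\end{lem}

\begin{proof}
Let $E$ be a finite union of blocks which supports an injection
$\Phi(A)\to\Psi(A)$. Each atom outside $E$ has an infinite orbit under
$\Fix_G(E)$, so $\Phi(E)$ is mapped into $\Psi(E)$. We can make $d:=|E|$ so
large that $d<\binom d2<d^2<2^d<d!$. This gives all the required
non-inequalities, and it remains to inject $A^2$ into $\fin(A)$.

Enumerate the finitely many $G$-orbits on $A^2$. For each of them, say the
$i$th, fix three $3$-element sets $E_{i,0},E_{i,1},E_{i,2}\subs A$, in such a
way that all these sets are disjoint. Let $\la x,y\ra$ be in the $i$th orbit.
If $x$ and $y$ lie in the same $\Gamma$-orbit of the same block, let
$V:=\{x\}$; otherwise let $V:=\{x,y\}$. Then $i$ and $V$ determine
$\la x,y\ra$: in the first case because $\Gamma$ is abelian, and in the second
because no element of $G$ interchanges $x$ and $y$. Send $\la x,y\ra$ to
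$V\cup E_{i,j}$, where $j$ is least with $V\cap E_{i,j}=\emptyset$. This set
includes just one of the chosen $3$-element sets, so the map is injective.
It is supported by the union of these sets.
\end{proof}

\begin{prp}\label{prp:third}
Each of the five diagrams of the third kind arises from some\/ $\Gamma$
and\/~$Y$, and it remains the same if\/ $\iseq$ is replaced by\/ $\seq$.
\end{prp}

\begin{proof}
Given an injection in the model, let $\Gamma$ act on one block disjoint from a
support, and trivially on all other atoms. The injection preserves stabilisers
in $\Gamma$. So $\oU\le\oS$ requires that the stabiliser of each $2$-element
subset of $Y$ is an intersection of point stabilisers of $Y$, and $\oU\le\oQ$
requires that at most two point stabilisers suffice. Likewise, $\oF\le\oS$
requires that the stabiliser of each subset of $Y$ is an intersection of point
stabilisers.

On the other hand, on a $G$-invariant family of $2$-element sets whose elements
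are never interchanged by $G$, we can choose orderings equivariantly. This
injects the family into $A^2$. Now consider the following five cases.

(1) Let $Y_1$ be a single point. Then $A$ is linearly ordered in the model, so
$\oU\le\oQ$ and $\oF\le\oI$.

(2) Let $Y_2=\Gamma=\ZZ_4$. The set $\{0,2\}$ shows that $\oU\nleq\oS$.

(3) Let $Y_3=\Gamma=\ZZ_9$. No two atoms are interchanged, so $\oU\le\oQ$.
The set $\{0,3,6\}$ shows that $\oF\nleq\oS$.

(4) Let $\Gamma=\ZZ_2^4$. Let $Y_4$ consist of a free orbit, of the $15$ orbits
$\Gamma/K$ with $K$ of index~$2$, and of $k$ fixed points, where
$k!\ge2^{46+k}=2^{|Y_4|}$. A $2$-element subset of the free orbit has a
stabiliser of index $8$, so $\oU\nleq\oQ$. From each orbit of non-empty subsets
of $Y_4$ choose a representative. Its stabiliser is an intersection of
subgroups of index $2$, hence it is the stabiliser of an injective sequence
taken from the $2$-element orbits. Append to this sequence an enumeration of
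the $k$ fixed points, using different enumerations for different
representatives. This defines an equivariant injection from the non-empty
subsets of $Y_4$ to the non-empty injective sequences in $Y_4$. Applying it in
each block and concatenating in the order of $\QQ$, we get $\oF\le\oI$.

(5) Let $\ZZ_9\times\ZZ_2^4$ act on $Y_3\sqcup Y_4$. The sets used in (3) and
(4) still show that $\oF\nleq\oS$ and $\oU\nleq\oQ$. The $2$-element sets which
meet $\QQ\times Y_3$ can be ordered equivariantly, and by (4) the others inject
into $\iseq(\QQ\times Y_4)$. Thus $\oU\le\oI$.

In each case the inequalities were proved for $\oI$ and the non-inequalities
for~$\oS$. Moreover $\oS\nleq\oF$, since $\oI\nleq\oF$. This gives the last
assertion.
\end{proof}

Hence we have

\begin{conc}\label{con:two}
Each diagram of the third kind is consistent, for\/ $\iseq$ as well as for\/
$\seq$. It can be realised with\/ $\fm$ strictly below the four cardinals.
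\end{conc}

\section{On the Remaining Fourteen Diagrams}\label{sec:ZF}

The rule $(*)$ will be derived from the following result.

\begin{thm}[$\ZF$]\label{thm:ZF}
Let\/ $\fm$ be infinite. If\/ $2\cdot\fm^2\le\fm^2$ or\/ $\fm^2\le[\fm]^2$,
then\/ $\seq(\fm)\le\fin(\fm)$.
\end{thm}

We first translate this into a problem about permutation groups. To solve that
problem we use two classical theorems.
\begin{itemize}
\item {\sc Neumann's Separation Lemma} \cite{Neumann}: If a group acts on a
set, $E$ and $E'$ are finite subsets, and each point of $E$ has an infinite
orbit, then some translate of $E$ is disjoint from $E'$.
\item {\sc Burnside's Theorem} \cite[Thm.\,7.4.3]{Gor}: If a Sylow subgroup of
a finite group is central in its normaliser, then it has a normal complement.
\end{itemize}

\subsection{From Stabilisers to Injections}

Say that an action of $G$ on $A$ has the \emph{coding property\/} if for each
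finite $E\subs A$ there is a finite $W\subs A$ with $\Sym_G(W)=\Fix_G(E)$.
(For finite groups, the related problem of finding a set with trivial
stabiliser is classical; see~\cite{Gluck}.)

\begin{lem}\label{lem:logic}
Let\/ $\vartheta$ be a first-order sentence. Suppose that\/ $\ZFC$ proves that
the automorphism group of each model of\/ $\vartheta$ has the coding property.
Then\/ $\ZF$ proves that\/ $|\seq(A)|\le|\omega\times\fin(A)|$ for each
infinite model\/ $A$ of\/ $\vartheta$.
\end{lem}

\begin{proof}
A \emph{description\/} of $s\in\seq(A)$ consists of the length of $s$, a number
$k$, a formula $\varphi(x,\bar y)$, and a formula $\psi(\bar y)$ with an
additional unary predicate, such that $W:=\{a\in A:A\models\varphi(a,s)\}$ has
exactly $k$ elements and $s$ is the only tuple which satisfies $\psi$ in
$(A,W)$. For given $k,\varphi,\psi$, this is a first-order statement about $s$.
So the existence of a description depends only on the complete theory $\Delta$
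of $(A,s)$, which we regard as a subset of $\omega$.

Work in $L[\Delta]$, where the Axiom of Choice holds and $\Delta$ is still
complete and consistent. Take a model $(A',s')$ of $\Delta$ which is
$\omega$-saturated and in which any two finite tuples of the same type over a
finite set are conjugate under an automorphism fixing that set
(see~\cite[Ch.\,10]{Hodges}); we may assume the same for the reduct $A'$.
By the coding property, some finite $W'\subs A'$ has the same stabiliser as
$s'$ in the automorphism group of $A'$. Being finite and invariant over $s'$,
the set $W'$ is definable from $s'$. If $s''$ has the same type as $s'$ in
$(A',W')$, then there are enumerations $w',w''$ of $W'$ such that $(s',w')$ and
$(s'',w'')$ have the same type in $A'$. An automorphism which maps the first
tuple to the second preserves $W'$, so $s''=s'$. Since $(A',W')$ is
$\omega$-saturated, a single formula defines $s'$ in it. Thus $s'$, and
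therefore $s$, has a description.

Now code descriptions by natural numbers, and send $s$ to the least code of a
description of $s$ together with the corresponding set $W$. This map is
injective.
\end{proof}

\begin{lem}[$\ZF$]\label{lem:absorb}
If there is a sequence\/ $\la E_i:i\in\omega\ra$ of pairwise disjoint non-empty
finite subsets of\/ $A$, then\/ $|\omega\times\fin(A)|\le|\fin(A)|$. Such a
sequence exists if\/ $\fm=|A|$ satisfies one of the hypotheses of
{\THM}~\ref{thm:ZF}.
\end{lem}

\begin{proof}
Split $\omega$ into infinite sets $J_n$ ($n\in\omega$). Send $\la n,W\ra$ to
$W\cup E_i$, where $i\in J_n$ is least such that $W\cap E_j=\emptyset$ for all
$j\ge i$. Then $i$ is the largest index for which $E_i$ meets the image, so we
can recover $n$ and $W$.

For the second part we use the counting argument of~\cite[Sec.\,3]{four}. Fix
an injection $2\times A^2\to A^2$ or $A^2\to[A]^2$. If $E\subs A$ is finite and
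non-empty, the values at arguments built from $E$ involve a point outside $E$.
Start with a singleton and repeatedly adjoin all points involved in such
values. The sets of new points are as required.
\end{proof}

So it remains to prove, in $\ZFC$, that an action has the coding property if it
admits an equivariant injection $2\times A^2\to A^2$ or $A^2\to[A]^2$.

\subsection{The Relation $2\cdot\fm^2\le\fm^2$}

In this and the next subsection, $G$ acts on $A$, the set $E\subs A$ is finite,
$H:=\Fix_G(E)$, and $C$ is the set of points fixed by $H$. Let $\Gamma$ be the
group of permutations of $C$ induced by the normaliser of $H$ in $G$. Only the
identity of $\Gamma$ fixes $E$ pointwise. We say that some objects
\emph{determine\/} an object $y$ if each element of $G$ which fixes each of them
also fixes $y$. Here a set counts as one object, so it need only be fixed
setwise.

\begin{lem}\label{lem:B}
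There is a\/ $\Gamma$-invariant set\/ $B\subs C$, with\/ $C\setminus B$ finite,
which has the following property. Each finite subset of\/ $B$ lies in a finite
set\/ $Z\subs B$ such that\/ $\Sym_\Gamma(Z)$ fixes\/ $B$ pointwise.
\end{lem}

\begin{proof}
Let $N$ be the normal subgroup of those elements of $\Gamma$ which move only
finitely many points, and let $C_0$ be the union of the finite $\Gamma$-orbits
which meet $E$. Suppose that $\gamma\in N$ fixes $C_0$ pointwise. By the
{\sc Separation Lemma} there is a $\delta\in\Gamma$ such that $\gamma$ fixes
$\delta(E\setminus C_0)$ pointwise. Then $\gamma$ fixes $\delta E$ pointwise,
so $\gamma=1$. Since $C_0$ is finite, $N$ is finite. Hence the set $B$ of
points fixed by $N$ is cofinite in $C$, and it is $\Gamma$-invariant.

Let $Z_0\subs B$ be finite. We may assume that $E\cap B\subs Z_0$. Then
$\Fix_\Gamma(Z_0)$ acts faithfully on $C\setminus B$ and is therefore finite.
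For each $v\in Z_0$ with an infinite orbit, choose a translate of $Z_0$ which
omits $v$, and let $Z_1$ be the union of $Z_0$ and these translates. For each
finite $Z\supseteq Z_1$ and each $v\in Z$, the group
$\Fix_\Gamma(Z\setminus\{v\})$ is finite, because either $v$ has a finite orbit
or $Z\setminus\{v\}$ includes a translate of $Z_0$. So the set $R_Z$ of those
$\delta\in\Gamma$ which map all but at most one point of $Z$ into $Z$ is finite.

Choose a finite $Z$ with $Z_1\subs Z\subs B$ for which $\Sym_\Gamma(Z)$ has the
least order. Suppose that $\gamma\in\Sym_\Gamma(Z)\setminus N$. Then $\gamma$
moves some $z\in B$ which lies in no $\delta Z$ with $\delta\in R_Z$. Each
$\delta$ which preserves $Z\cup\{z\}$ is in $R_Z$, and so it preserves $Z$ and
fixes $z$. Thus $\Sym_\Gamma(Z\cup\{z\})$ is a proper subgroup of
$\Sym_\Gamma(Z)$, contrary to the choice of $Z$. Hence $\Sym_\Gamma(Z)\le N$.
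\end{proof}

Call a finite set $X\subs C$ a \emph{base\/} if $\Fix_G(X\cup Z)=H$ for some
finite $Z\subs B$. For instance, $E$ is a base. From now on, $X$ is a base of
least size $n$, and $Z$ is a corresponding set, enlarged as in
{\LEM}~\ref{lem:B}. By minimality, $X\cap B=\emptyset$. We record three facts.
\begin{itemize}
\item[(B1)] If $g\in G$ normalises $H$ and preserves $X\cup Z$, then it
preserves $X$ and fixes $Z$ pointwise.
\item[(B2)] If $n\le1$, then $\Sym_G(X\cup Z)=H$.
\item[(B3)] For distinct $x,y\in X$, only finitely many pairs in $C^2$
determine $\la x,y\ra$.
\end{itemize}
Indeed, (B1) follows from {\LEM}~\ref{lem:B}. It implies (B2), since the
setwise stabiliser of a set normalises its pointwise stabiliser. If (B3)
failed, one of the pairs would have an entry in $B$, and replacing $x$ and $y$
by the other entry would give a smaller base.

\begin{prp}\label{prp:double}
If there is an equivariant injection\/ $2\times A^2\to A^2$, then the action
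has the coding property.
\end{prp}

\begin{proof}
Suppose that $x,y\in X$ are distinct, and let $D$ be the non-empty set of pairs
in $C^2$ which determine $\la x,y\ra$. An equivariant injection preserves
stabilisers, so it maps $2\times D$ into $D$. This contradicts (B3). Hence
$n\le1$, and (B2) applies.
\end{proof}

\subsection{The Relation $\fm^2\le[\fm]^2$}

Here the base can be large. We shall remove its symmetries by adjoining
$H$-orbits of size two, and the next lemma describes the new symmetries which
this may create.

\begin{lem}\label{lem:odd}
Let\/ $W$ be a finite union of\/ $H$-orbits of size at most two, such that\/
$\Fix_G(W)\le H\ne\Sym_G(W)$. Suppose that\/ $H$ is its own normaliser in\/
$\Sym_G(W)$. Then there is a\/ $\mu\in\Sym_G(W)$ which, as a permutation
of\/ $W$, has odd prime order, is conjugated to\/ $\mu$ or\/ $\mu^{-1}$ by each
element of\/ $H$, and is conjugated to\/ $\mu^{-1}$ by some element of\/ $H$.
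\end{lem}

\begin{proof}
Let $L$ and $\bar H$ be the groups induced on $W$ by $\Sym_G(W)$ and $H$. Then
$\bar H$ is an elementary abelian $2$-group, and it is a proper
self-normalising subgroup of~$L$. So it is a Sylow subgroup, and by
{\sc Burnside's Theorem} it has a normal complement $O\ne1$ of odd order. Let
$p$ be a prime divisor of $|O|$. The number of Sylow $p$-subgroups of $O$ is
odd, so $\bar H$ normalises one of them. The elements of order dividing $p$ in
the centre of this subgroup form a non-zero vector space over $\mathbb F_p$, on
which $\bar H$ is simultaneously diagonalisable with eigenvalues $\pm1$. Let
$\mu$ induce a common eigenvector. As $\bar H$ is self-normalising, it does not
centralise this element.
\end{proof}

In this situation, if $x\in W\cap C$ and $\mu^lx\ne x$, then
$\{\mu^lx,\mu^{-l}x\}$ is an $H$-orbit of size two. In particular, $x$ is the
only point of $C$ in its $\mu$-cycle.

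\begin{prp}\label{prp:pairs}
If there is an equivariant injection\/ $f\colon A^2\to[A]^2$, then the action
has the coding property.
\end{prp}

\begin{proof}
By (B2) we may assume that $n\ge2$.
\smallskip

\noindent{\it Step 1: Tags.}
Define equivariant partial functions $r_d$ from $[A]^2$ to $A^2$ as follows.
Let $r_1:=f^{-1}$, and let $r_{d+1}(P):=r_d(\{u,v\})$ if $r_1(P)=\la u,v\ra$
and $u\ne v$.

For each $e\in[X]^2$ fix an ordering $\la x,y\ra$ of $e$. Let $D$ consist of
$\la x,y\ra$ and of the two orderings of each $P$ with $r_d(P)=\la x,y\ra$ for
some $d$. Then $f$ maps $D$ injectively to sets whose two orderings are both in
$D$, so $D$ is infinite. Each member of $D$ determines $\la x,y\ra$. Hence, by
(B3), there are $d$ and $P\nsubseteq C$ with $r_d(P)=\la x,y\ra$. Take the
least such $d$, put $r_e:=r_d$, and choose one such set $P_e$, the
\emph{tag\/} of $e$.

By the minimality of $d$, each $P$ with $r_e(P)=\la x,y\ra$ is the image under
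$f$ of a pair in $C^2$, and so it is $H$-invariant. In particular, $P_e$ is an
$H$-orbit. We have:
\begin{itemize}
\item[(T1)] $r_e(gP_e)=\la gx,gy\ra$ for all $g\in G$. In particular, $P_e$
determines $x$ and $y$.
\item[(T2)] Each $P$ with $r_e(P)=\la x,y\ra$ is a subset of $C$ or an
$H$-orbit. Consequently, if $r_e(P)=\la gx,gy\ra$ and $P$ meets $gP_e$, then
$P=gP_e$.
\item[(T3)] Let $e_1,\ldots,e_j\in[X]^2$ be pairwise disjoint ($j\ge0$), and
let $Y\subs X\cup Z$. If $z\in X$ is determined by $P_{e_1},\ldots,P_{e_j}$ and
the points of $Y$, then $z\in Y\cup e_1\cup\dots\cup e_j$.
\end{itemize}
If (T3) failed, we would get a smaller base by deleting $z$ and replacing each
$e_i$ by the entries of $f^{-1}(P_{e_i})$. By (T1) and (T3), the tags of
different sets $e$ are different, and hence disjoint.

Call $x$ a \emph{bad end\/} of $e=\{x,y\}$ if some element of $G$ fixes $y$ and
acts on $\{x\}\cup P_e$ as a $3$-cycle. At most one end of $e$ is bad.
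Otherwise the two $3$-cycles and the transposition of $P_e$ induced by $H$
would generate the symmetric group on $e\cup P_e$, and some element of $G$
would preserve $P_e$ and interchange $x$ and $y$, contrary to (T1).
\smallskip

\noindent{\it Step 2: The set $W$.}
Let $k$ be the largest even number with $k\le n$. Enumerate $X$ as
$x_1,\ldots,x_n$. If $k\ge4$, do this so that $x_1$ is not a bad end of
$\{x_1,x_2\}$ and $x_k$ is not a bad end of $\{x_{k-1},x_k\}$. We regard
$x_1,\ldots,x_k$ as a path, and by an \emph{edge\/} we mean an edge of this
path. Let $W$ be the union of $X\cup Z$ and the tags of the edges.

Suppose that $g\in\Sym_G(W)$ normalises $H$. Then $g$ permutes the tags in $W$
and preserves $W\cap C=X\cup Z$. By (B1) it preserves $X$ and fixes $Z$
pointwise. If $gP_e=P_{e'}$, then $ge=e'$ by (T1) and (T3). So $g$ induces an
automorphism of the path. It preserves the middle edge and its tag, and by (T1)
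it fixes the ends of this edge. Since at most one point of $X$ is off the path,
$g$ fixes $X$ pointwise, and so $g\in H$.

If $\Sym_G(W)=H$, we are done. So assume otherwise, and let $\mu$ be given by
{\LEM}~\ref{lem:odd}, of order $p$ on $W$. In Steps 3 and 4, \emph{moved\/} and
\emph{fixed\/} points are points of $X\cup Z$ which are moved or fixed by $\mu$.
There is a moved point, since $\mu\notin H$. For a moved point $x$, the set
$\{\mu x,\mu^{-1}x\}$ is the tag of an edge $\eps(x)$, and the map $\eps$ is
injective.
\smallskip

\noindent{\it Step 3: We have $p=3$, each moved point $x$ is an end of
$\eps(x)$, and the other end of $\eps(x)$ is fixed.}
Let $x$ be moved, let $e:=\eps(x)$, and let $e'$ be the edge with tag
$\{\mu^2x,\mu^{-2}x\}$. Then
$$\mu P_e=\{x,\mu^2x\}\qquad\text{and}\qquad\mu^{-1}P_e=\{x,\mu^{-2}x\}.$$
Since $\mu P_e$ is neither a subset of $C$ nor an $H$-orbit, (T1) and (T2) show
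that $e$ has a moved end. Moreover, $x$ and $P_{e'}$ determine
$\{\mu P_e,\mu^{-1}P_e\}$. So by (T1) they determine $\{\mu c,\mu^{-1}c\}$ for
each $c\in e$, and by (T3) we get
$$\eps(c)\subs e'\cup\{x\}\qquad\text{for each moved }c\in e.$$
We claim that one of the following holds.
\begin{itemize}
\item[(i)] $p=3$, $x\in e=e'$, and the other end of $e'$ is fixed.
\item[(ii)] $e'=\{a,b\}$ and $e=\{a,c\}$, where $a,b,x$ are consecutive on the
path (in one of the two directions), $a$ is fixed, $c$ is moved, and
$\eps(c)=\{b,x\}$.
\end{itemize}
Suppose first that $\eps(c)=e'$ for some moved $c\in e$. Then $c$ lies in the
$\mu$-cycle of $x$, so $c=x$. Hence $e=e'$, which forces $p=3$. A second moved
end of $e$ would also be sent to $e$ by $\eps$, which is impossible. So (i)
holds.

Otherwise, $e'\cup\{x\}$ includes an edge different from $e'$. So
$e'=\{a,b\}$ with $a,b,x$ consecutive, and $\eps(c)=\{b,x\}$ for each moved
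$c\in e$. Therefore $e=\{c,c'\}$ with $c$ moved and $c'$ fixed. As
$\mu^{\pm1}P_e$ both contain $x$, (T2) shows that $x$, $c'$, and
$P_{\{b,x\}}=\{\mu c,\mu^{-1}c\}$ determine $\{\mu P_e,\mu^{-1}P_e\}$. So they
determine $P_{e'}$, and hence~$a$. By (T3) we get $c'=a$, so (ii) holds.

To exclude (ii), apply the claim with $c$ and $\mu^{(p+1)/2}$ in place of $x$
and $\mu$. The edge $\{b,x\}$ now plays the role of $e'$, and its end $x$ is
moved. So (i) gives $c=x$, while (ii) gives that $b,x,c$ are consecutive.
In neither case is $c$ adjacent to $a$, although $\{a,c\}$ is an edge. This
completes Step~3.
\smallskip

\noindent{\it Step 4: The case $k\ge4$ is impossible.}
By Step~3, each moved point $x$ is a bad end of $\eps(x)$. So if $k\ge4$, it is
an inner vertex of the path. Call an edge \emph{loose\/} if it has a moved end
and is not a value of $\eps$. By Step~3, each moved point lies on exactly one
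loose edge.

Let $P$ be the tag of a loose edge. Then $\mu P\ne P$ by (T1). The set
$\Omega:=P\cup\mu P\cup\mu^{-1}P$ is an orbit of the group generated by $H$ and
$\mu$, and it is a union of $3$-cycles of $\mu$. It contains no point $x$ of
$C$, for the orbit of such a point would be $\{x\}\cup P_{\eps(x)}$. So $\Omega$
is a union of tags, and it must consist of exactly three tags. For each such tag
$P'$, the sets $P',\mu P',\mu^{-1}P'$ partition $\Omega$, and an element of $H$
interchanges the last two. Thus $\mu P'$ is not $H$-invariant, and by (T2) the
edge of $P'$ has a moved end. This edge is not a value of $\eps$, since
$\Omega\cap C=\emptyset$. So the three tags belong to loose edges.

Let these edges be $e_1,e_2,e_3$, in their order along the path. A moved end of
$e_2$ lies on neither of the other two. So, reading the path backwards if
necessary, we may assume that $e_2\cap e_3=\emptyset$. Let $x$ be a moved end
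of $e_1$, and let $w$ be the vertex preceding $x$. Neither $x$ nor $w$ is in
$e_2\cup e_3$. Put $K:=\Sym_G(P_{e_2})\cap\Sym_G(P_{e_3})$. By (T3), both
inclusions in
$$K\supseteq\Fix_K(\{x\})\supseteq\Fix_K(\{x,w\})$$
are proper, so the last group has index at least $4$ in $K$.

On the other hand, $\{\mu P_{e_1},\mu^{-1}P_{e_1}\}$ is one of the two
partitions of $P_{e_2}\cup P_{e_3}$ into $2$-element sets other than
$\{P_{e_2},P_{e_3}\}$. So it is preserved by a subgroup $K_0$ of index at most
$2$ in $K$. By (T1), $K_0$ preserves $\{\mu c,\mu^{-1}c\}$ for each $c\in e_1$.
This set is $\{c\}$ or $P_{\eps(c)}$, so $K_0$ fixes $e_1\cup\eps(x)$
pointwise. Since $e_1$ and $\eps(x)$ are the two edges at $x$, the group $K_0$
fixes $x$ and $w$, a contradiction.
\smallskip

\noindent{\it Step 5: The case $k=2$.}
Now there is only one edge $\{x,y\}$, with tag $P=\{u,v\}$. By Step~3 we may
assume that $\mu$ acts on $W$ as the $3$-cycle $x\mapsto v\mapsto u\mapsto x$.
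We show that $W':=W\setminus\{x\}$ has stabiliser $H$.

By (T1), $\Fix_G(W')\le H$. An element of $\Sym_G(W')$ which normalises $H$
preserves $P$, so it fixes $x$, and by Step~2 it lies in $H$. Thus, if
$\Sym_G(W')\ne H$, then {\LEM}~\ref{lem:odd} provides an element $\nu$ for
$W'$. Having odd order on $W'$, it moves some $w\in W'\cap C$. Since $P$ is the
only $H$-orbit of size two in $W'$, we may assume, after inverting $\nu$ if
necessary, that it acts on $W'$ as the $3$-cycle
$w\mapsto v\mapsto u\mapsto w$. Then $\mu\nu P=\{w,x\}$, so by (T1) the points
$w$ and $x$ determine $\mu\nu y$. If $w\ne y$, then $\mu\nu y=y$, contrary to
(T3). If $w=y$, then $\mu\nu y=u$, which is impossible because $H$ fixes $w$
and $x$ and moves $u$.
\end{proof}

{\THM}~\ref{thm:ZF} follows from {\sc Propositions}~\ref{prp:double}
and~\ref{prp:pairs} and {\sc Lemmas}~\ref{lem:logic} and~\ref{lem:absorb},
where $\vartheta$ says that certain relation symbols describe an injection
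$2\times A^2\to A^2$ or $A^2\to[A]^2$, respectively.

\subsection{The Complete List}

\begin{proof}[Proof of {\THM}~\ref{thm:main}]
By {\sc Consistency Results}~\ref{con:one} and~\ref{con:two}, each diagram
which obeys $(*)$ is consistent, both for $\iseq$ and for $\seq$. For the
converse, in both versions, it suffices to show in $\ZF$ that for infinite
$\fm=|A|$ each of the relations
$$\fm^2\le[\fm]^2,\qquad\iseq(\fm)\le\fm^2,\qquad\fm^2=\fin(\fm)$$
implies $\seq(\fm)\le\fin(\fm)$. The first one is a hypothesis of
{\THM}~\ref{thm:ZF}. We show that the other two imply $2\cdot\fm^2\le\fm^2$.

Fix a list of five distinct elements of $A$. Given $i<2$ and $x,y\in A$, pad
$\la x,y\ra$ to length $2+i$ if $x\ne y$, and pad $\la x\ra$ to length $4+i$ if
$x=y$, using the first unused elements of the list. This shows that
$2\cdot\fm^2\le\iseq(\fm)$, which settles the second relation.

By \cite[Lem.\,1]{four}, $\fin(\fm)\le\fm^2$ implies $\aleph_0\le\fm$ for
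$\fm\ge5$. So if $\fm^2=\fin(\fm)$, then {\LEM}~\ref{lem:absorb}, applied to a
sequence of singletons, gives $2\cdot\fm^2=2\cdot\fin(\fm)\le\fin(\fm)=\fm^2$.
\end{proof}

Finally, we add $\fm$ to the four cardinals.

\begin{cor}
For infinite\/ $\fm$, exactly\/ $39$ configurations of the five cardinals\/
$\fm$, $[\fm]^2$, $\fm^2$, $\fin(\fm)$, $\iseq(\fm)$ are consistent with\/
$\ZF$. They are the\/ $35$ diagrams of {\THM}~\ref{thm:main} with\/ $\fm$
strictly below the other four cardinals, and the four configurations
$$\fm=\fm^2=\iseq(\fm)\le[\fm]^2\le\fin(\fm)$$
in which each of the two inequalities is either strict or an equality.
\end{cor}

\begin{proof}
The first $35$ are consistent by {\sc Consistency Results}~\ref{con:one}
and~\ref{con:two}. The last four are given by $\fm=\aleph_0$ and by
{\THM}~\ref{thm:transfer} for the families $\{X_4\}$, $\{X_5\}$, and
$\{X_4,X_5\}$.

Conversely, suppose that $\fm=|A|$ equals one of the other four cardinals.
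Then $[\fm]^2\le\fm$ or $\fm^2\le\fm$. We always have $2\cdot\fm\le[\fm]^2$:
fix distinct $a_0,a_1\in A$, send $\la i,x\ra$ to $\{a_i,x\}$ if
$x\ne a_0,a_1$, and send the four remaining arguments to sets disjoint from
$\{a_0,a_1\}$. So if $[\fm]^2\le\fm$, there is an injection $j$ from the
subsets of $A$ of size one or two into $A$, and
$\la x,y\ra\mapsto j(\{j(\{x\}),j(\{x,y\})\})$ is injective. Thus
$\fm^2\le\fm$ in either case. This gives $\aleph_0\le\fm$, and by iterating an
injection $A^2\to A$ we obtain $\seq(\fm)\le\aleph_0\cdot\fm\le\fm$.
\end{proof}

We have treated $\iseq(\fm)$ and $\seq(\fm)$ one at a time. To compare both of
them with the other cardinals at once, one would have to distinguish between
Dedekind-finite and Dedekind-infinite $\fm$, and this is not done here.

\end{document}
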